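\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conc}{\mathcal{C}_\infty}
\newcommand{\cs}{\operatorname{cs}}

\title{Triangle Groups and the Independence of Satellites of Torus Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pinz\'on-Caicedo's condition for a family of multiply clasped doubles of positive torus knots to be independent in the smooth concordance group. Every $SO(3)$ representation of the 2-fold branched cover of such a double factors through a triangle group or through an amalgam of two triangle groups. The third homology of these groups bounds the orders of the Chern--Simons invariants of the cover. The classical instanton obstruction of Fintushel--Stern and Furuta then applies to the covers themselves.
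\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is smoothly slice if it bounds a smooth disk in the 4-ball. Oriented knots modulo slice knots form an abelian group $\Conc$ under connected sum, the smooth concordance group. A family of knots is \emph{independent} if it freely generates a free abelian subgroup of $\Conc$.

Let $D_n(K)$ be the untwisted double of $K$ with $n$ positive crossings in its clasp, where $n$ is even. It has Alexander polynomial one and is therefore topologically slice \cite{FQ}, so independence of such knots can only be detected by smooth methods. Our purpose is to simplify the proof of the following theorem. Torus knots are nontrivial throughout, as they must be, since $D_n$ of the unknot is the unknot.

\begin{mainthm}[Pinz\'on-Caicedo \cite{PC}]
For $i=1,2,\ldots$ let $p_i,q_i\geq2$ be coprime and let $n_i>0$ be even. Suppose that for all $i$
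\begin{equation}\label{growth}
p_iq_i(2n_ip_iq_i-1)<p_{i+1}q_{i+1}(n_{i+1}p_{i+1}q_{i+1}-1).
\end{equation}
Then the knots $D_{n_i}(T_{p_i,q_i})$ are independent in $\Conc$.
\end{mainthm}

Hedden and Kirk \cite{HK} proved the case $n_i=2$ by applying an obstruction of Fintushel--Stern and Furuta \cite{FS85,FS90,Fu} to the 2-fold branched covers. Their hardest step is a bound on the Chern--Simons invariants of the covers. It rests on cutting each cover along two tori and analyzing the flat connections on the three pieces. Pinz\'on-Caicedo avoided that computation. She determined the gluing maps of the same decomposition for all $n$, and used them to build three definite cobordisms, so that every cover is either capped off or exchanged for Seifert fibered spheres. Later work uses Floer theory. Nozaki, Sato and Taniguchi \cite{NST} refined the result of \cite{HK} with filtered instanton homology, and noted that their technique also extends a result of \cite{PC}. Dai, Hedden, Mallick and Stoffregen \cite[Theorem 1.10]{DHMS} used involutive Heegaard Floer homology to treat a fixed pattern and thin companions, which includes the case where $n_i$ is constant and $p_i=2$.

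We follow the plan of \cite{HK} and quote the same general obstruction as \cite{HK,PC}. The simplification is Proposition \ref{order}, which reads the Chern--Simons bound, for every $n$, from a presentation of the fundamental group. The cover is $1/n$ surgery on $T_{p,q}\#T_{p,q}$. If a representation is nonabelian on $k$ of the two summands, the surgery relation reduces to $\mu^{knpq-1}=1$, and the two sides of \eqref{growth} are the cases $k=2$ and $k=1$. This replaces both the Chern--Simons computation of \cite{HK} and the positive definite cobordism of \cite{PC}. The other two cobordisms of \cite{PC} become instances of a single crossing change lemma. The proof needs no gluing maps, no Kirby diagrams and no Floer homology.

The ingredients have earlier sources. The surgery description is the Montesinos trick \cite{Mon}; it appears in \cite{MO} for $n=2$, and in \cite{DHMS,DMT} in general. The crossing change cobordism is used in \cite{CoG,PC}. The use of the central fiber class goes back to \cite{FS90}. For Seifert fibered spaces, \cite{HKcs} bounds Chern--Simons denominators by a flat cobordism to lens spaces, and our argument is an algebraic counterpart of that one. The principle that torsion classes have rational Chern--Simons invariants is well known; see for instance \cite[Remark 1.7]{MNT}.

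\medskip
\noindent\textbf{Outline:} Section \ref{patterns} defines the satellites and Section \ref{gauge} states the obstruction. Section \ref{covers} describes the covers and the cobordisms. Section \ref{triangle} bounds the Chern--Simons invariants, and Section \ref{result} deduces the theorem.

\section{Clasped Patterns and their Satellites}\label{patterns}

\begin{definition}\label{double}
Let $A\subset S^3$ be an annulus with core $K$ and framing $0$. Choose a small ball $B$ that meets $A$ in a rectangle, and draw $\partial A\cap B$ as two horizontal arcs. For even $n\geq0$, the knot $D_n(K)$ is obtained from $\partial A$ by replacing these arcs with two vertical strands having $n$ half twists, chosen so that the $n$ crossings are positive.
\end{definition}

These are the satellites of \cite{PC}, and $D_2(K)$ is the positive Whitehead double.

We write $\Sigma_2(J)$ for the 2-fold cover of $S^3$ branched over $J$. The assignment $J\mapsto\Sigma_2(J)$ is a homomorphism from $\Conc$ to the $\Z/2$-homology cobordism group $\Theta^3_{\Z/2}$, because it respects connected sums and the 2-fold cover of $B^4$ branched over a slice disk is a $\Z/2$-homology ball \cite[Lemma 2]{CaG}. Manifolds are smooth, compact and oriented, and a cobordism from $M$ to $M'$ has boundary $-M\sqcup M'$.

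\section{The Instanton Obstruction}\label{gauge}

Let $M$ be a closed 3-manifold and $\rho\colon\pi_1(M)\to SO(3)$ a representation. Extend the associated flat connection to some connection over a 4-manifold bounded by $M$. The integral of its first Pontryagin form, taken modulo $\Z$, is the Chern--Simons invariant $\cs(M,\rho)\in\R/\Z$. It is additive under disjoint union, changes sign with the orientation, and vanishes if the extension can be chosen flat. Hence a homomorphism from a discrete group $\Gamma$ to $SO(3)$ defines a homomorphism from the bordism group $\Omega_3(B\Gamma)\cong H_3(\Gamma;\Z)$ to $\R/\Z$. In particular,
\begin{equation}\label{torsion}
\text{if $\rho$ factors through $\Gamma$ and $d\cdot H_3(\Gamma;\Z)=0$, then $d\cdot\cs(M,\rho)=0$.}
\end{equation}

The next statement is the only gauge theory in the proof. A 4-manifold with $b_2=0$ counts as negative definite.

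\begin{theorem}[Fintushel--Stern, Furuta; see {\cite[Propositions 2.1--2.3]{HK}}]\label{obstruction}
Let $p,q\geq2$ be coprime and $n\geq1$. Let $X$ be a connected negative definite 4-manifold with $H_1(X;\Z/2)=0$ and
\[
\partial X=S^3_{1/n}(T_{p,q})\sqcup M_1\sqcup\dots\sqcup M_s,\qquad s\geq0,
\]
where the $M_j$ are integral homology spheres. Then there are an index $j$ and a representation $\rho\colon\pi_1(M_j)\to SO(3)$ such that the order of $\cs(M_j,\rho)$ in $\R/\Z$ is infinite or at least $pq(npq-1)$.
\end{theorem}

To match this with the wording of \cite{HK}, put $a=pq(npq-1)$ and recall that $-S^3_{1/n}(T_{p,q})$ is the Brieskorn sphere $\Sigma(p,q,npq-1)$ \cite{Mos}. Proposition 2.3 of \cite{HK} provides a negative definite manifold $W$ bounded by this sphere and three lens spaces. It carries a moduli space of instantons of energy $1/a$, which is a 1-manifold with an odd number of boundary points. By Proposition 2.1 there, the same holds for $X\cup W$, so the moduli space of $X\cup W$ is not compact. By Proposition 2.2, some boundary component of $X\cup W$ then has minimal Chern--Simons invariant $\tau\in(0,1/a]$. Proposition 2.3 excludes the lens spaces, so this component is some $M_j$. By definition $\tau\equiv\pm\cs(M_j,\rho)$ modulo $\Z$ for some $\rho$, and a number in $(0,1/a]$ cannot have order less than $a$ in $\R/\Z$.

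\section{Surgery Description of the 2-fold Covers}\label{covers}

Both lemmas of this section are known, and we include their proofs. We write $K^r$ for the reverse of $K$.

\begin{lemma}\label{surgery}
For even $n>0$, there is an oriented diffeomorphism $\Sigma_2(D_n(K))\cong S^3_{1/n}(K\#K^r)$.
\end{lemma}

\begin{proof}
The knot $D_0(K)$ bounds the disk $\delta$ obtained by cutting a gap in $A$ inside $B$. Let $\alpha$ be the short arc of $K$ that spans the gap. Cutting $S^3$ along $\delta$ gives a ball in which $\alpha$ is a knotted arc of type $K$. The cover $\Sigma_2(D_0(K))=S^3$ is the union of two such balls. Thus $\alpha$ lifts to $K\#K^r$, and $B$ lifts to a tubular neighborhood $N$ of this knot. Let $\mu\subset\partial N$ be the meridian.

The horizontal equator of $\partial B$ lifts to two parallel copies of a curve $\lambda\subset\partial N$ that meets $\mu$ once. The equator bounds a disk in $B$ separating the arcs of $\partial A\cap B$, so surgery with slope $\lambda$ gives $\Sigma_2(\partial A)$. The Seifert matrix of $A$ is $(0)$, so this manifold has infinite first homology. Hence $\lambda$ is the Seifert longitude.

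A half twist along the equator lifts to a Dehn twist along $\lambda$. Inserting $n$ half twists therefore changes the filling slope from $\mu$ to $\mu\pm n\lambda$. The sign depends only on the handedness of the twists, and it is $+$ for the positive clasp, as in the case $n=2$ computed in \cite{MO}.
\end{proof}

\begin{lemma}\label{crossing}
If $J'$ is obtained from a knot $J$ by changing positive crossings to negative ones, then there is a negative definite cobordism from $S^3_{1/n}(J)$ to $S^3_{1/n}(J')$ with $H_1=0$.
\end{lemma}

\begin{proof}
Such cobordisms can be stacked, so consider one crossing. Let $\gamma$ be an unknot encircling it, with $\operatorname{lk}(\gamma,J)=0$. Surgery on $\gamma$ with coefficient $-1$ turns $(S^3,J)$ into $(S^3,J')$. Since the linking number is zero, the meridian and Seifert longitude of $J$ go to those of $J'$. For the same reason $\gamma$ bounds a surface in the exterior of $J$, so its Seifert framings in $S^3$ and in $S^3_{1/n}(J)$ agree. The trace of the surgery on $\gamma\subset S^3_{1/n}(J)$ thus ends at $S^3_{1/n}(J')$, has intersection form $\langle-1\rangle$, and has $H_1=0$.
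\end{proof}

Torus knots are reversible, so by Lemma \ref{surgery} the cover of $D_n(T_{p,q})$ is
\[
Y=S^3_{1/n}(T_{p,q}\#T_{p,q}).
\]
The knot $T_{p,q}$ has a positive diagram, so it can be unknotted by changing positive crossings. Applying Lemma \ref{crossing} to one summand gives a manifold $Z$. Applying it to both summands and filling in $S^3$ with a ball gives a manifold $R$. Both are negative definite with $H_1=0$, and
\begin{equation}\label{caps}
\partial Z=-Y\sqcup S^3_{1/n}(T_{p,q}),\qquad\partial R=-Y.
\end{equation}

\section{Triangle Groups and Chern--Simons Invariants}\label{triangle}

\begin{proposition}\label{order}
Let $p,q\geq2$ be coprime, let $n\geq2$, and let $Y=S^3_{1/n}(T_{p,q}\#T_{p,q})$. For every $\rho\colon\pi_1(Y)\to SO(3)$, the order of $\cs(Y,\rho)$ divides $pq(npq-1)$ or $pq(2npq-1)$.
\end{proposition}

\begin{proof}
The group of $T_{p,q}$ is $G=\langle u,v\mid u^p=v^q\rangle$, and $h=u^p$ is central. The meridian and longitude are $\mu=u^sv^t$ and $\lambda=h\mu^{-pq}$, where $sq+tp=1$ \cite[Chapter 3]{BZ}. The elements $x=u^s$ and $y=v^t$ generate the two factors of $G/\langle h\rangle=\Z/p*\Z/q$. Killing $h$ and $\mu^r$ in $G$ therefore gives the triangle group
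\[
\Delta_r=\langle x,y\mid x^p=y^q=(xy)^r=1\rangle,\qquad\mu=xy.
\]

The group $\pi_1(Y)$ is obtained from two copies $G_1,G_2$ of $G$ by identifying their meridians and imposing the surgery relation
\begin{equation}\label{relation}
\mu(\lambda_1\lambda_2)^n=1.
\end{equation}
Since $Y$ is a homology sphere, $\rho$ lifts to $SU(2)$, where the centralizer of a nonabelian subgroup is $\{\pm1\}$. So $\rho(h_j)=1$ whenever $\rho(G_j)$ is nonabelian. Hence $\rho$ factors through the quotient $\Gamma$ of $\pi_1(Y)$ obtained as follows, for $j=1,2$.
\begin{itemize}
\item If $\rho(G_j)$ is nonabelian, kill $h_j$. Then $\lambda_j=\mu^{-pq}$.
\item If $\rho(G_j)$ is abelian, kill $[G_j,G_j]$. Then $G_j$ collapses to $\langle\mu\rangle$ and $\lambda_j=1$.
\end{itemize}
If the first case occurs $k$ times, then \eqref{relation} becomes $\mu^r=1$ with $r=knpq-1$. For $k=0$ the group $\Gamma$ is trivial and $\cs(Y,\rho)=0$. Otherwise
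\[
\Gamma=\Delta_r\quad(k=1),\qquad\qquad\Gamma=\Delta_r*_{\langle\mu\rangle}\Delta_r\quad(k=2).
\]

By \eqref{torsion}, it remains to see that $pqr$ annihilates $H_3(\Gamma;\Z)$. Since $r\geq11$, we have $1/p+1/q+1/r<1$. Thus $\Delta_r$ acts on the hyperbolic plane with quotient a sphere with cone points of orders $p,q,r$, and $\mu$ has order exactly $r$. A model for $B\Delta_r$ is therefore a pair of pants with $B(\Z/p)$, $B(\Z/q)$ and $B(\Z/r)$ attached along its three boundary circles. The Mayer--Vietoris sequence gives
\[
H_3(\Delta_r;\Z)\cong\Z/p\oplus\Z/q\oplus\Z/r,
\]
which settles $k=1$. The case $k=2$ follows from the Mayer--Vietoris sequence of the amalgam,
\[
H_3(\Delta_r;\Z)\oplus H_3(\Delta_r;\Z)\longrightarrow H_3(\Gamma;\Z)\longrightarrow H_2(\Z/r;\Z)=0.\qedhere
\]
\end{proof}

\section{Main Result}\label{result}

\begin{theorem}\label{main}
For $i=1,2,\ldots$ let $p_i,q_i\geq2$ be coprime and let $n_i>0$ be even. If \eqref{growth} holds for all $i$, then the covers $Y_i=\Sigma_2(D_{n_i}(T_{p_i,q_i}))$ are independent in $\Theta^3_{\Z/2}$, and the knots $D_{n_i}(T_{p_i,q_i})$ are independent in $\Conc$.
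\end{theorem}

\begin{proof}
Since $\Sigma_2$ is a homomorphism, it suffices to treat the covers. Put
\[
a_i=p_iq_i(n_ip_iq_i-1),\qquad b_i=p_iq_i(2n_ip_iq_i-1).
\]
By \eqref{growth}, $a_1<b_1<a_2<b_2<\cdots$.

Suppose that $\sum_{i=1}^Nc_i[Y_i]=0$ with $c_N\neq0$. After changing all signs if necessary, $c_N>0$. The corresponding connected sum bounds a $\Z/2$-homology ball. Attach 3-handles along the connected sum spheres. The result is a connected 4-manifold $Q$ with $H_1(Q;\Z/2)=0$ and $H_2(Q;\mathbb{Q})=0$, whose boundary consists of $|c_i|$ copies of $\operatorname{sign}(c_i)Y_i$ for each $i$.

Take the manifolds $Z$ and $R$ of \eqref{caps} for $Y=Y_N$. Glue $Z$ to one copy of $Y_N$ in $\partial Q$, and glue a copy of $R$ to each of the other $c_N-1$. Each piece is attached along a single integral homology sphere, so the resulting manifold $X$ is negative definite and has $H_1(X;\Z/2)=0$. Its boundary consists of $S^3_{1/n_N}(T_{p_N,q_N})$ and copies of $\pm Y_i$ with $i<N$. By Proposition \ref{order}, every Chern--Simons invariant of such a $\pm Y_i$ has order at most $b_i<a_N$. This contradicts Theorem \ref{obstruction}.
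\end{proof}

\begin{remark}
The proof is now complete. We add that Proposition \ref{order} gives more if one allows Floer homology: \emph{for fixed even $n>0$, the knots $D_n(T_{p_i,q_i})$ are independent whenever the products $p_iq_i$ are distinct.}

We use the invariant $r_0(M)\in(0,\infty]$ of integral homology spheres, which has the following properties \cite[Theorem 1.1, Corollary 1.4]{NST}.
\begin{itemize}
\item A negative definite cobordism from $M$ to $M'$ gives $r_0(M)\leq r_0(M')$.
\item $r_0(M\#M')\geq\min\{r_0(M),r_0(M')\}$.
\item If $r_0(M)$ is finite, it is an $SU(2)$ Chern--Simons value, so $4r_0(M)\equiv\pm\cs(M,\rho)$ for some $\rho$.
\item $r_0(S^3)=\infty$, and $4r_0(S^3_{1/n}(T_{p,q}))=1/a$, where $a=pq(npq-1)$.
\end{itemize}
By \eqref{caps}, $r_0(-Y)=\infty$ and $4r_0(Y)\leq1/a$. Put $b=pq(2npq-1)$. Since $b<3a$, Proposition \ref{order} forces $1/(4r_0(Y))$ to be $a$, $b$ or $b/2$. Multiplied by $16n$, these three numbers are
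\[
4\big((2npq-1)^2-1\big),\qquad2\big((4npq-1)^2-1\big),\qquad(4npq-1)^2-1.
\]
Let $w,z$ be positive integers congruent to $3$ modulo $4$. Then $w^2-1\neq2(z^2-1)$, because $-1$ is not a square modulo $z$. Also $w^2-1\neq4(z^2-1)$, because $(2z-w)(2z+w)\neq3$. So for fixed $n$ the value $r_0(Y)$ determines $pq$, and the values $r_0(Y_i)$ are finite and distinct.

In a nontrivial relation, let $Y_N$ be the term with the least $r_0$, and arrange that its coefficient is positive. Then $Y_N$ is $\Z/2$-homology cobordant to a connected sum of copies of $-Y_N$ and of the other terms $\pm Y_i$. Each summand has larger $r_0$ than $Y_N$, which contradicts the first two properties.
\end{remark}

\end{document}
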